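\documentclass{article}
\usepackage{mathrsfs,amsmath,amsthm,amssymb,parskip,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sF}{\mathscr F}
\newcommand{\sN}{\mathscr N}
\newcommand{\sP}{\mathscr P}
\newcommand{\sW}{\mathscr W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bI}{\mathbf I}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}

\title{The SIR model in a moving population:\\ the shape of the infection front}
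\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the SIR epidemic among independent random walks on $\Z^d$, $d\ge2$, with a small recovery rate $\nu$. Dauvergne and Sly proved that, on a certain event of high probability, the infected particles lie between two linearly growing balls. We locate the front. Almost surely, either the radius of the epidemic is $o(t)$, or the infected set divided by $t$ is eventually within Hausdorff distance $\ep(\nu)$ of the boundary of the Kesten--Sidoravicius limit shape, where $\ep(\nu)\to0$ with $\nu$. In the second case the infection occupies a layer of width $t^{o(1)}$ and, for every $M$, misses only a fraction $O(\nu^M)$ of the population. Survival at sublinear speed has probability $O(\nu^M)$. The proof replaces comparison with a competing growth process by a short deterministic argument about Lipschitz envelopes.
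\end{abstract}

\section{Introduction}

This paper concerns the position of the infection front in the \textbf{SIR} model on moving particles. At time $0$ each site of $\Z^d$ holds an independent Poisson number of susceptible particles with mean $\mu>0$, and one infected particle is placed at the origin. Each particle follows its own rate one simple random walk. A susceptible particle is infected as soon as it shares a site with an infected one, and infected particles are removed at rate $\nu$. We write $\bI_t$ for the set of sites holding an infected particle at time $t$, and $\tau(x)=\inf\{t:x\in\bI_t\}$.

When $\nu=0$ this is the SI model, which is monotone. Kesten and Sidoravicius \cite{KS08} proved that its infected region has a deterministic, convex, symmetric limit shape $\bB=\bB(d,\mu)$. Throughout, $\|\cdot\|$ is the norm whose unit ball is $\bB$.

When $\nu>0$ monotonicity is lost, since a particle that is infected earlier is also removed earlier. Dauvergne and Sly \cite[Theorem 1.3]{DS} showed that for $d\ge2$ and small $\nu$ there is an event $\cG_\nu$, with $\P(\cG_\nu)\to1$ as $\nu\to0$, on which the epidemic survives and eventually
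\[
\bI_t\subset\{x:ct\le\|x\|\le Ct\}.
\]
On the same event the infection passes each site quickly and leaves susceptible particles behind. Their result leaves two basic questions. The first is where the front is. Their proof gives $c$ of order $\nu^{1/6}$, so the annulus fills the ball as $\nu\to0$. The second is when this picture holds. The event $\cG_\nu$ comes from a block construction, and they expect that it can be replaced by the survival event $\cS=\{\bI_t\neq\emptyset\text{ for all }t\}$.

Our first theorem determines the front to leading order in $\nu$. Let
\[
r_t=\max\{\|x\|:\tau(x)\le t\},\qquad \cL=\Big\{\limsup_{t\to\infty}r_t/t>0\Big\}\subset\cS,
\]
and let $d_H$ be the Hausdorff distance.

\begin{theorem}\label{T:shape}
Fix $d\ge2$, $\mu>0$ and $\ep>0$. For all sufficiently small $\nu$, almost surely on $\cL$,
\[
\limsup_{t\to\infty}d_H\big(\bI_t/t,\ \partial\bB\big)\le\ep .
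\]
Moreover, $\P(\cL)\to1$ as $\nu\to0$.
\end{theorem}

Thus the front is present in every direction, and nothing is infected behind it. The theorem also gives a gap in the possible speeds. An epidemic that has any positive speed along some sequence of times has nearly the full SI speed at all large times and in all directions.

The second theorem compares $\cL$ with $\cS$ and describes the process on $\cL$.

\begin{theorem}\label{T:front}
Fix $d\ge2$, $\mu>0$ and $M\ge1$. There are constants $K,C$ such that the following holds for all sufficiently small $\nu$.
\begin{enumerate}
\item (Slow survival) $\P(\cS\setminus\cL)\le\nu^M$.
\item (Width of the front) Let $\sig(x)=\min_{y\in\Z^d}\{\tau(y)+K\|x-y\|\}$. Almost surely on $\cL$, for all large $t$ and all $x\in\bI_t$,
\[
\sig(x)\le t\le\sig(x)+(\log t)^{C\log\log\log t}.
\]
\item (Final size) Almost surely on $\cL$, for all large $n$, at most a fraction $\nu^M$ of the particles starting in $n\bB$ are never infected.
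\end{enumerate}
\end{theorem}

The extinction probability is at least $c\nu$, because the first particle may heal before meeting any other. So part 1 says that slow survival is far less likely than extinction. Part 2 extends the almost sure bound of \cite{DS} on the duration of the infection at a site from $\cG_\nu$ to all of $\cL$. Part 3 complements their lower bound on the density of survivors, which holds on $\cG_\nu\subset\cL$.

\begin{remark}[What remains open]
We do not prove an exact shape theorem at fixed $\nu$. Theorem \ref{T:shape} allows $\bI_t/t$ to oscillate inside a thin shell. We also do not show that $\P(\cS\setminus\cL)=0$. For the statements on linear growth and duration, our results reduce the conjecture of \cite{DS} to this one assertion. A slow epidemic depletes the population ahead of itself, so excluding it seems to require information about near-critical densities. We do not address the lower bound on the density of survivors outside $\cG_\nu$.
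\end{remark}

\subsection{Proof Sketch}

Over times much shorter than $1/\nu$ the SIR process behaves like the SI process, provided that the nearby particles have not already been removed. This is likely at a \emph{leading} site, meaning a site $y$ with $\sig(y)=\tau(y)$. A particle near such a site can have been infected long ago only if it has travelled at linear speed.

Call a leading site \emph{stuck} at a given scale if $\sig$ grows too quickly near it at that scale. Our main observation is deterministic. Near a site that is stuck at one scale there are two well separated sites that are stuck at the previous scale, since a single obstacle can be walked around. Iterating gives a binary tree. Its leaves are places where the particle system is atypical. Since $\sig$ is Lipschitz, the time difference between two leaves is at most proportional to their distance, and this makes the leaves nearly independent. The speed lost in the iteration is summable and can be made arbitrarily small. This is why the argument retains the SI shape.

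The atypical events are defined from the trajectories and healing times alone, and their complements force the infection to spread whatever it has done elsewhere. We can therefore restart the argument at a record time of an epidemic with an arbitrary past. This gives the gap in speeds. Finally, we use the same trees to count the particles that cross the front without being infected. They are too sparse to sustain an infection.

\subsection{Related work}

The closest work is \cite{DS}, which builds on \cite{DS23}. There, blocks are coloured either by the infection or after a fixed delay, and the colouring is compared with the competing growth process of Sidoravicius and Stauffer \cite{SS}. Our envelope plays the role of the colouring times, and Lemma \ref{L:two} replaces the encapsulation theorem of those papers. The plan of Section \ref{S:recovery}, depletion followed by a first moment bound on chains, is also that of \cite{DS}, as is the idea of using the Poisson law of undiscovered trajectories. We use none of their theorems. Our only substantial inputs are the SI estimates of \cite{KS05,KS08}.

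Counting embedded binary trees is a device of Sznitman \cite{Sz} and R\'ath \cite{Ra}. The penalized minimization in Proposition \ref{P:ignition} is in the spirit of Ekeland's principle \cite{Ek}. Theorem \ref{T:shape} can be viewed as a non-monotone analogue of the continuity of the time constant in first passage percolation \cite{CK}.

The Brownian version of the model was introduced by Grimmett and Li \cite{GL}. Sepehri and Afshar \cite{SA} recently proved the analogue of the results of \cite{DS} for it, again with unmatched inner and outer speeds and on an event supplied by a block construction. For the monotone model in which recovered particles become susceptible again, see \cite{KS06,BS}. Birkner, Callegaro and \v{C}ern\'y \cite{BCC} obtain exact speeds for a class of non-monotone systems in dimension one.

\subsection{Outline of the paper}

Section \ref{S:SI} collects facts about the SI process and fixes constants. Section \ref{S:envelope} is deterministic. Section \ref{S:cells} defines the local events and bounds the probability of trees. Section \ref{S:propagation} proves the results on propagation, and Section \ref{S:recovery} shows that the infection dies out behind the front. Section \ref{S:proofs} assembles the theorems.

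\subsection{Notational conventions}

\begin{itemize}[nosep]
\item Distances, diameters and the balls $B(x,r)$ refer to $\|\cdot\|$. A \emph{site} is a point of $\Z^d$.
\item We set $\ka=\max(1,d\|e_1\|)$, so that $\|x\|\le\ka\|x\|_\infty$. We set $u(x)=x_1\|e_1\|$. By the symmetries of $\bB$ we have $|u(x)|\le\|x\|$.
\item Constants $c,C$ may change from line to line. They may depend on $d,\mu,\ep,M$, but not on $\nu$ unless we say so. We always assume that $\nu$ is sufficiently small.
\end{itemize}

\section{Chains and the SI process}\label{S:SI}

A particle $a$ consists of a right-continuous trajectory $a(t)$, $t\in\R$, and a rate $\nu$ Poisson process of healing times. It is removed at the first healing time after its infection. The initially susceptible particles form a Poisson process $\sP$. Its intensity measure $\sW$ is $\mu$ times the sum, over $x\in\Z^d$, of the law of a particle with $a(0)=x$. This measure is invariant under space-time shifts. The particles that visit a given site during a given interval of length $w$ have measure at most $\mu(1+w)$. We call the initially infected particle $a_0$.

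We use the multivariate Mecke formula \cite[Theorem 4.4]{LP} and the standard random walk bounds
\begin{equation}\label{E:rw}
\P\Big(\sup_{s\le t}\|X_s\|\ge r\Big)\le Ce^{-cr^2/(r+t)},\qquad \P(X_t=x)\le Ct^{-d/2}e^{-c\|x\|/\sqrt t}\quad(t\ge1).
\end{equation}

A \textbf{chain} is a space-time path that follows finitely many particles in turn, switching only at times when the two particles share a site. Every infected particle is joined to the start of the epidemic by a chain of infected particles. The SI process started from a particle $a$ at time $s$ infects exactly the particles reached by chains from $(a(s),s)$. In particular it dominates the SIR process.

\begin{theorem}[Kesten and Sidoravicius]\label{T:KS}
There are $c_0,C_0>0$, depending only on $d$ and $\mu$, such that the SI process started from one extra particle at the origin has the following properties.
\begin{enumerate}[label=(\roman*),nosep]
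\item For large $t$, it leaves $B(0,C_0t)$ by time $t$ with probability at most $e^{-t/2}$.
\item For every $m$ and all large $t$, with probability at least $1-t^{-m}$, it has visited every site of $B(0,c_0t)$ by time $t$, and every particle in this ball at time $t$ is infected.
\item For every $\delta>0$, almost surely for all large $t$, the set of sites visited by time $t$ contains $B(0,(1-\delta)t)\cap\Z^d$ and is contained in $B(0,(1+\delta)t)$.
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorems 2 and 3]{KS05}, and part (iii) is \cite[Theorem 1]{KS08}. Theorem 1 of \cite{KS05} bounds by $2e^{-t}$ the expected number of infected particles outside a cube of side proportional to $t$ at time $t$. This gives (i), since a particle that exits a cube is still outside at time $t$ with probability at least $1/2$. By the Mecke formula, these estimates apply to the SI process started from a typical particle of $\sP$.

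\begin{lemma}\label{L:speed}
Let $x\in\Z^d$, $n\in\Z$, and let $T$ be large. With probability at least $1-e^{-cT}$, every chain in $\sP$ of duration at most $T$ that ends at $x$ at a time in $[n,n+1]$ is contained in $B(x,6C_0T)$.
\end{lemma}

\begin{proof}
Extend an offending chain backwards along its first particle to time $n-\lceil T\rceil$, and let $y$ be its position then. Put $T_y=\max(2T,\|x-y\|/(2C_0))$. The SI process from some particle at $y$ leaves $B(y,C_0T_y)$ within time $T_y$. This has probability at most $\mu e^{-T_y/2}$. Now sum over $y$.
\end{proof}

\begin{lemma}\label{L:hit}
For any path $\pi$ on a time interval of length $w\ge1$, the particles that meet $\pi$ have $\sW$-measure at least $c\sqrt w$.
\end{lemma}

\begin{proof}
The time that a particle spends on $\pi$ has $\sW$-integral $\mu w$. Given that the particle meets $\pi$, its expectation is at most $C\sqrt w$, by \eqref{E:rw} and the strong Markov property.
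\end{proof}

Let $\cI=\{(x,t):x\in\bI_t\}$. Let $\sF_t$ be generated by the histories up to time $t$ of the particles infected by time $t$.

\begin{lemma}\label{L:stop}
Let $T$ be a stopping time for $(\sF_t)$. Given $\sF_T$, on $\{T<\infty\}$, the particles not yet infected form a Poisson process with intensity $\sW$ restricted to trajectories that avoid $\cI\cap\{t\le T\}$. Independently of them, the other particles continue as independent walks with independent healing times.
\end{lemma}

\begin{proof}
For a finite set $F$ of particles, run the epidemic using only $F\cup\{a_0\}$. Let $T(F)$ be the resulting stopping time and $\cI(F)$ the infected set up to that time. The set $F\subset\sP$ is the set of particles infected by time $T$ exactly when all of $F$ is infected by time $T(F)$ in this finite system, and no other particle meets $\cI(F)$. The Mecke formula now gives the first claim, even conditionally on the full trajectories in $F$. It also shows that $F$ has a density with respect to $\sum_n\sW^{\otimes n}/n!$ that depends only on the histories up to time $T(F)$. The strong Markov property gives the second claim.
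\end{proof}

We now fix the constants. Choose $C_*$ so that any two points of $\partial\bB$ are joined by a curve in $\partial\bB$ of length at most $C_*-1$. This is where we use $d\ge2$. Set
\begin{gather*}
A_0=\max\big(2,\lceil(2\ka+5)/c_0\rceil\big),\qquad R=\ka+3+C_0A_0,\qquad \bar\al=A_0+3,\qquad A=2\bar\al+2,\\
K=4A+4(C_*+1)\bar\al,\qquad b=3K(R+\ka),\qquad \beta=10b+100.
\end{gather*}
Fix $\ep\in(0,1/16)$ and an integer $\lambda\ge10K\beta/\ep$. The scales are
\begin{gather*}
L_0=L=\lfloor\nu^{-1/(2d+6)}\rfloor,\qquad L_{k+1}=\lambda(k+1)^4L_k,\\
s_k=\beta(k+1)^2L_k,\qquad \rho_k=12k^2L_k.
\end{gather*}
They satisfy
\begin{equation}\label{E:scales}
\rho_1+\dots+\rho_k\le s_k/4,\qquad 10s_k\le L_{k+1}\le s_{k+1}.
\end{equation}
Finally, define the slopes
\[
K_k=K\Big(1+\frac1{k+1}\Big),\qquad \al_{k+1}=\al_k+\frac{6Ks_k}{L_{k+1}}.
\]
We run the argument in two versions. In the \textbf{crude} version $\al_0=A_0+2$, and in the \textbf{sharp} version $\al_0=1+3\ep$. In both, $\al_k\le\al_0+\ep\le\bar\al$ for all $k$.

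\section{Lipschitz envelopes}\label{S:envelope}

In this section $\tau:\Z^d\to(-\infty,\infty]$ is any function that is bounded below and not identically infinite. We assume that there is a set $Z$ of sites, the \textbf{source}, such that
\begin{equation}\label{E:connected}
\begin{gathered}
\text{every $y$ with $\tau(y)<\infty$ is joined to $Z$}\\ \text{by a nearest neighbour path on which $\tau\le\tau(y)$.}
\end{gathered}
\end{equation}
For $x\in\R^d$ define
\[
\sig_k(x)=\min_{y\in\Z^d}\{\tau(y)+K_k\|x-y\|\},
\]
and define $\sig$ in the same way with $K$ in place of $K_k$. Then $\sig\le\sig_{k+1}\le\sig_k$, and $\sig_k$ is $K_k$-Lipschitz. A site $y$ is \textbf{$K'$-leading} if $\tau(y)<\infty$ and
\[
\tau(z)\ge\tau(y)-K'\|z-y\|\quad\text{for all sites }z.
\]
Any site attaining the minimum in $\sig_k(x)$ is $K_k$-leading, and likewise for $\sig$. We call such a site a \textbf{minimizer} of $x$.

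\begin{definition}
A site $y$ is \textbf{$k$-stuck} if it is $K_k$-leading and $\sig_k(x)>\tau(y)+\al_kL_k$ for some $x\in B(y,L_k)$. A point $x\in\R^d$ is \textbf{$k$-free} if it has a $\sig_k$-minimizer that is not $k$-stuck.
\end{definition}

Suppose that $x$ is $k$-free with minimizer $v$, and that $\|x'-x\|\le L_k$. Then
\begin{equation}\label{E:free}
\sig_k(x')\le\sig_k(v+x'-x)+K_k\|x-v\|\le\sig_k(x)+\al_kL_k.
\end{equation}
In the other direction,
\begin{equation}\label{E:far}
\text{if $v$ is a $\sig$-minimizer of $x$ and $\|x-v\|\ge L_k$, then $v$ is $k$-stuck.}
\end{equation}
Indeed, the point $x'$ of the segment from $v$ to $x$ at distance $L_k$ from $v$ has $\sig_k(x')\ge\sig(x')=\tau(v)+KL_k$.

\begin{lemma}\label{L:two}
Let $y$ be $(k+1)$-stuck and at distance more than $s_{k+1}/2$ from $Z$. Then $B(y,\rho_{k+1})$ contains two $k$-stuck sites at distance at least $s_k$ from each other.
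\end{lemma}

\begin{proof}
Write $K'=K_k$, $\al=\al_k$, $s=s_k$ and $\Lambda=L_{k+1}$. Let $S$ be the set of $k$-stuck sites in $B(y,\rho_{k+1})$, and suppose that all distances within $S$ are less than $s$. We will show that every $x\in B(y,\Lambda)$ satisfies
\begin{equation}\label{E:goal}
\sig_k(x)\le\tau(y)+\al\Lambda+3K's.
\end{equation}
Since $\sig_{k+1}\le\sig_k$ and $\al\Lambda+3K's\le\al_{k+1}\Lambda$, this contradicts the assumption that $y$ is $(k+1)$-stuck.

We first localize the minimizers. Let
\[
U=\{x'\in\R^d:\sig_k(x')+K'\|x'-y\|\le\tau(y)+3K'\Lambda\}\supset B(y,\Lambda).
\]
A $\sig_k$-minimizer $v$ of a point of $U$ satisfies $\tau(v)+K'\|v-y\|\le\tau(y)+3K'\Lambda$. Since $y$ is $K_{k+1}$-leading, we get $(K_k-K_{k+1})\|v-y\|\le6K\Lambda$, and so $\|v-y\|\le\rho_{k+1}$. Hence every point of $U$ that is not $k$-free has a minimizer in $S$.

Walk from $y$ straight to $x$ in steps of length $L_k$, the last step possibly shorter. There are at most $\Lambda/L_k$ steps. If every step starts at a $k$-free point, then \eqref{E:free} gives \eqref{E:goal}. Otherwise let $p$ be the first point of the walk that is not $k$-free, so that
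\begin{equation}\label{E:p}
\sig_k(p)\le\tau(y)+\al\|p-y\|.
\end{equation}
Now $S$ is nonempty. Choose $w\in S$ with $\tau(w)$ minimal. Then
\begin{equation}\label{E:cone}
\sig_k(x')\ge\tau(w)+K'(\|x'-w\|-s)\quad\text{for every $x'\in U$ that is not $k$-free.}
\end{equation}
We claim that
\begin{equation}\label{E:around}
\sig_k(x)\le\tau(w)+2K's+\al\|x-w\|.
\end{equation}
Combining this with \eqref{E:p} and with \eqref{E:cone} at $x'=p$ gives
\[
\sig_k(x)\le\sig_k(p)+3K's+\al\|x-w\|-K'\|p-w\|\le\tau(y)+\al\|x-y\|+3K's,
\]
which proves \eqref{E:goal}.

If $\|x-w\|\le2s$, then \eqref{E:around} is immediate, so assume otherwise. By \eqref{E:scales}, $w$ is at distance more than $2s$ from $Z$. So by \eqref{E:connected} there is a point $x_0$ with $\|x_0-w\|=2s$ and $\sig_k(x_0)\le\tau(w)+K'\ka$. Walk from $x_0$ along the sphere of radius $2s$ about $w$ to the segment from $w$ to $x$, and then along this segment to $x$. We can do so through points $x_0,x_1,\dots$, with steps of length at most $L_k$, such that
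\[
iL_k\le2C_*s+\|x_i-w\|.
\]
These points lie in $U$. Indeed, $\|x_i-w\|+\|x_i-x\|\le\|w-x\|+4s$. Using \eqref{E:cone} at $p$, and then \eqref{E:p}, we get
\begin{align*}
\sig_k(x_i)+K'\|x_i-y\|&\le\tau(w)+K'(\|w-x\|+4s+\Lambda)\\
&\le\sig_k(p)+K'(\|p-x\|+5s+\Lambda)\le\tau(y)+3K'\Lambda.
\end{align*}
If $x_0,\dots,x_{i-1}$ are $k$-free, then \eqref{E:free} gives
\[
\sig_k(x_i)\le\tau(w)+K'\ka+\al(2C_*s+\|x_i-w\|)<\tau(w)+\tfrac12K'\|x_i-w\|.
\]
The last step uses $\|x_i-w\|\ge2s>4\ka$ and $K'\ge4(C_*+1)\al$. By \eqref{E:cone}, $x_i$ is then $k$-free as well. So the bound holds along the whole walk, and at its endpoint it gives \eqref{E:around}.
\end{proof}

Call a set of space-time points \textbf{space-like} if any two of its points satisfy $|t-t'|\le2K\|x-x'\|$. The points $(y,\tau(y))$ with $y$ a $2K$-leading site form a space-like set.

A \textbf{$k$-tree} is a space-like family of points indexed by the complete binary tree of height $k$, with the following property. The two children of a vertex at height $j$ are within spatial distance $\rho_j$ of it, and at spatial distance at least $s_{j-1}$ from each other. A $0$-tree is a single point. By \eqref{E:scales}, all vertices are within spatial distance $s_k/4$ of the root, and distinct leaves are at spatial distance at least $s_0/2\ge5bL$. Iterating Lemma \ref{L:two} gives the following.

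\begin{corollary}\label{C:tree}
Let $v$ be $k$-stuck and at distance more than $s_k/2$ from $Z$. Then $(v,\tau(v))$ is the root of a $k$-tree whose vertices have the form $(y,\tau(y))$ with $y$ a $2K$-leading site. At the leaves, $y$ is $0$-stuck and at distance more than $s_0/2$ from $Z$.
\end{corollary}

\section{Good cells}\label{S:cells}

\subsection{Local events}

Let $N\in\{L,L^2\}$. A \textbf{cell} at scale $N$ is a cube $(z_\om,t_\om)+[0,N)^{d+1}$, indexed by $\om=(z_\om,t_\om)\in N\Z^{d+1}$. The scale is $L$ unless we say otherwise. The \textbf{window} of the cell is $[t_\om-bN,t_\om+bN]$, and its \textbf{box} $Q_\om$ is the product of $B(z_\om,bN)$ and the window. Let $\sP_\om$ be the set of particles of $\sP$ that visit $Q_\om$. A particle is \textbf{marked} if it has a healing time in the window. Let $J$ be a large integer, to be chosen in \eqref{E:q}.

\begin{definition}
A cell is \textbf{good} if the following hold.
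\begin{enumerate}[label=(G\arabic*)]
\item Every $a\in\sP_\om$ satisfies $\|a(t)-a(t_\om)\|\le N^{2/3}$ throughout the window, and $\|a(t)-a(t_\om)\|\le(t_\om-t)/(8K)$ for all $t\le t_\om-bN$.
\item At most $J$ particles of $\sP_\om$ are marked.
\item Let $F\subset\sP_\om$ with $|F|\le J$, and let $a\in\sP_\om\setminus F$ lie in $B(z_\om,(\ka+2)N)$ at time $t_\om+N$. Run the SI process in $\sP_\om\setminus F$ from $a$ during $[t_\om+N,t_\om+(A_0+1)N]$. Then it stays in $B(z_\om,(R-1)N)$ and visits every site of $B(z_\om,(\ka+3)N)$. It also infects every particle of $\sP_\om\setminus F$ that is in the latter ball at the final time.
\end{enumerate}
A cell at scale $L$ is \textbf{very good} if it is good, no particle of $\sP_\om$ is marked, and
\begin{enumerate}[label=(G\arabic*),start=4]
\item for every integer $n\in[t_\om,t_\om+L]$ and every $a\in\sP_\om$ with $\|a(n)-z_\om\|\le(\ka+1)L$, the SI process in $\sP_\om$ started from $a$ at time $n$ and run for time $(1+2\ep)L$ stays in $B(z_\om,(R-1)L)$ and visits every site of $B(a(n),(1+\ep)L)$.
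\end{enumerate}
\end{definition}

These events depend only on $\sP_\om$. They make no reference to the epidemic.

\begin{lemma}\label{L:good}
A cell at scale $N\in\{L,L^2\}$ is good with probability at least $1-N^{-J}$. A cell at scale $L$ is very good with probability tending to $1$ as $\nu\to0$.
\end{lemma}

\begin{proof}
By \eqref{E:rw}, (G1) fails with probability at most $e^{-N^{1/4}}$. The mean of $|\sP_\om|$ is at most $CN^{d+1}$. The number of marked particles in $\sP_\om$ is Poisson with mean at most $C\nu N^{d+2}\le C/N$. So (G2) fails with probability at most $(C/N)^{J+1}$.

An SI process that stays in $Q_\om$ is the same whether it uses $\sP$ or $\sP_\om$. By the Mecke formula and Theorem \ref{T:KS}(i),(ii) with $t=A_0N$, the expected number of pairs $(F,a)$ violating (G3) is at most $CN^{(d+1)(J+1)-m}$, for any fixed $m$. This proves the first claim.

For (G4), let $\delta=\ep/(4+4c_0)$ and $h=\lfloor\delta L\rfloor$. Call a particle $a'$ \emph{fast} at time $n'$ if the SI process from it visits every site of $B(a'(n'),(1+5\ep/4)L)$ within time $(1+3\ep/2)L$. Choose a bounded number of balls of radius $c_0h/4$ such that every ball of radius $c_0h$ centred in $B(z_\om,(\ka+1)L)$ contains one of them. Consider also the bounded number of times $n'\in t_\om+h\Z$ in $[t_\om,t_\om+2L]$.

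The number of particles in one of these balls at one of these times is Poisson with mean of order $L^d$. By Theorem \ref{T:KS}(iii), the expected number that are not fast is $o(L^d)$. So with high probability each ball contains a fast particle at each of these times.

Now take $(a,n)$ as in (G4), and one of these times $n'\in[n+h,n+2h]$. By Theorem \ref{T:KS}(i),(ii) and a union bound, the following holds with high probability for all such choices at once. The SI process from $(a,n)$ stays in $B(z_\om,(R-1)L)$ for time $A_0L$, and it has infected every particle in $B(a(n),c_0h)$ at time $n'$. One of those particles is fast. Since $c_0h\le\ep L/4$ and $2h\le\ep L/2$, this gives (G4).
\end{proof}

\subsection{Infection spread in a good cell}

In order to restart the epidemic we need a slightly more general setting. An \textbf{epidemic driven by $\sP$} is an SIR process started at some time $t_0$, with two kinds of particles. There are finitely many \textbf{foreign} particles, which do not belong to $\sP$ and are infected at time $t_0$. All other particles come from $\sP$ and start out susceptible, but some particles of $\sP$ may be \textbf{missing}, in which case they take no part.

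For such an epidemic, $\cI$ and $\tau$ refer to times $t\ge t_0$. The source $Z$ is the set of initial positions of the foreign particles, and \eqref{E:connected} holds. In the original epidemic $t_0=0$, the only foreign particle is $a_0$, and no particle is missing.

\begin{lemma}\label{L:spread}
Consider an epidemic driven by $\sP$ and a good cell at scale $N$ whose box is visited by no missing particle. Suppose that
\begin{equation}\label{E:fresh}
t\ge t_\om-2K(\|x-z_\om\|+\ka N)\quad\text{for all }(x,t)\in\cI.
\end{equation}
Then no unmarked particle that visits $B(z_\om,(R-1)N)$ during the window is removed before the window ends.

Suppose also that an unmarked particle of $\sP$ visits a point of $\cI$ in $B(z_\om,(\ka+1)N)\times[t_\om-bN,t_\om+N]$. Then by time $t_\om+(A_0+1)N$ the infection has visited every site of $B(z_\om,(\ka+3)N)$, and has reached every particle of $\sP$ that visits $B(z_\om,(\ka+2)N)$ during the window.
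\end{lemma}

\begin{proof}
Let $a\in\sP$ visit $B(z_\om,(R-1)N)$ during the window. If $a$ were infected at a time $t\le t_\om-bN$, then (G1) and \eqref{E:fresh} would give
\[
t_\om-t\le2K(R+\ka)N+(t_\om-t)/4.
\]
This is impossible because $b=3K(R+\ka)$. The first claim follows. Consequently the infection is transmitted along any chain of unmarked particles in this ball during the window.

The unmarked particle in the second hypothesis is infected at time $t_\om+N$, and by (G1) it then lies in $B(z_\om,(\ka+2)N)$. Apply (G3) with $F$ the set of marked particles. This gives the conclusion for sites and for unmarked particles.

For a marked particle $a'$, apply (G3) with $F$ the set of the other marked particles. Some chain reaches $a'$, and until it first does so it uses only unmarked particles. Hence $a'$ meets an infected particle.
\end{proof}

Call a cell \textbf{clean} if its box is visited by no missing particle, and by no foreign particle while that particle is infected. Call it \textbf{bad} if it is not good (in the crude version), or not very good (in the sharp version).

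\begin{lemma}\label{L:leaf}
Let $y$ be a $2K$-leading site at distance more than $2L$ from $Z$, and suppose that the cell containing $(y,\tau(y))$ is clean and good. Then all the conclusions of Lemma \ref{L:spread} hold. In either version, if the cell is not bad then $y$ is not $0$-stuck.
\end{lemma}

\begin{proof}
Since $y$ is $2K$-leading, \eqref{E:fresh} holds. Take a chain of infected particles from $Z$ to $(y,\tau(y))$, and keep the part after its last entrance into $B(y,L)$. Again because $y$ is leading, this part lies in the time interval $[\tau(y)-2KL,\tau(y)]$. It therefore lies in $Q_\om$ and uses only particles of $\sP$. Its diameter is at least $L-\ka$, so by (G1) it uses more than $J$ distinct particles. One of them is unmarked, and Lemma \ref{L:spread} applies.

Every $x\in B(y,L)$ is within distance $\ka$ of a site. Hence
\[
\sig_0(x)\le\tau(y)+(A_0+1)L+2K\ka\le\tau(y)+(A_0+2)L,
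\]
which settles the crude version.

If the cell is very good, apply (G4) with $n=\lceil\tau(y)\rceil$ to an infected particle at $(y,\tau(y))$. At time $n$ this particle is within distance $2L^{2/3}$ of $y$. No particle is marked, so the SI chains in (G4) carry the infection. We get
\[
\sig_0(x)\le\tau(y)+1+(1+2\ep)L+2K\ka\le\tau(y)+(1+3\ep)L.\qedhere
\]
\end{proof}

\subsection{The probability of a bad tree}

In each version, let $p$ be the probability that a cell is bad, and let $q=3\sqrt p+e^{1-\sqrt L/2}$.

\begin{lemma}\label{L:decouple}
Let $\om_1,\dots,\om_n$ be cells such that $\|z_{\om_i}-z_{\om_j}\|\ge4bL$ and $|t_{\om_i}-t_{\om_j}|\le3K\|z_{\om_i}-z_{\om_j}\|$ for $i\ne j$. They are all bad with probability at most $q^n$.
\end{lemma}

\begin{proof}
Let $V(a)$ be the number of the $n$ boxes visited by $a$. To go between two boxes with centres at spatial distance $r$, a particle must travel distance $r/2$ in time at most $4Kr$. By \eqref{E:rw} and a sum over $r$, a walk started in one box visits another with probability at most $Ce^{-cL}$. The strong Markov property gives
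\[
\sW(V\ge j)\le nCL^{d+1}(Ce^{-cL})^{j-1}.
\]
Hence $\int_{V\ge2}e^{\sqrt L\,V}d\sW\le n$. By the exponential formula for Poisson processes, the particles with $V\ge2$ visit at least $n/2$ of the boxes with probability at most $e^{n-n\sqrt L/2}$.

Let $\sP_i'$ consist of the particles that visit $Q_{\om_i}$ and no other box. These processes are independent. The law of $\sP_i'$ is that of $\sP_{\om_i}$ conditioned to contain no particle with $V\ge2$. By the same travel estimate, this conditioning event has probability at least $1/2$. So the configuration $\sP_i'$ is bad with probability at most $2p$, and at least $n/2$ of these configurations are bad with probability at most $2^n(2p)^{n/2}$. If all the cells are bad, then one of the two events we have estimated occurs.
\end{proof}

Call a $k$-tree \textbf{bad} if all its leaves lie in bad cells. A \textbf{$k$-cube} is a set of the form $\om+[0,L_k)^{d+1}$ with $\om\in L_k\Z^{d+1}$.

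\begin{lemma}\label{L:trees}
There is a constant $C_1$ such that, with $q_k=(C_1q)^{2^k}$, the following holds for any $n$ given $k$-cubes. With probability at least $1-q_k^n$, they do not contain the roots of $n$ bad $k$-trees whose union is space-like and whose roots are at mutual spatial distance at least $s_k$.
\end{lemma}

\begin{proof}
Record each vertex at height $j$ by the $j$-cube containing it. Given the cube of such a vertex, there are at most $(C\lambda j^6)^{d+1}$ possible cubes for each child. So for each tree the number of possible records is at most
\[
\prod_{j=1}^k(C\lambda j^6)^{(d+1)2^{k-j+1}}\le C_1^{2^k}.
\]
The $n2^k$ leaves form a space-like set with mutual distances at least $5bL$. Their cells therefore satisfy the hypothesis of Lemma \ref{L:decouple}.
\end{proof}

By Lemma \ref{L:good}, we can fix $J=J(d,M)$ so that for small $\nu$
\begin{equation}\label{E:q}
C_1q\le e^{-d-3}\ \text{ in both versions},\qquad q\le\nu^{10(M+2)}\ \text{ in the crude version}.
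\end{equation}
Corollary \ref{C:tree} and Lemma \ref{L:leaf} combine to give the link between the epidemic and $\sP$.

\begin{corollary}\label{C:bad}
In an epidemic driven by $\sP$, let $v$ be $k$-stuck and at distance more than $s_k/2$ from $Z$. Suppose that every cell meeting $B(v,s_k/4)\times[\tau(v)-Ks_k,\tau(v)+Ks_k]$ at a time $t\ge t_0$ is clean. Then $(v,\tau(v))$ is the root of a bad $k$-tree as in Corollary \ref{C:tree}.
\end{corollary}

\section{SIR propagation}\label{S:propagation}

Let $\cL'\subset\cL$ be the event that $\tau(x)\le2A\|x\|$ for infinitely many sites $x$. We show that $\cL'$ is likely, that $\cL'=\cL$ almost surely, and that on $\cL'$ the epidemic has nearly the full speed. We use the crude version until Section \ref{SS:speed}.

\subsection{An ignition criterion}

Define
\[
H(x,t)=Au(x)-t,\qquad \psi(x,t)=\sqrt{1+\|x\|+|t|},\qquad \Phi=\psi-H.
\]
The function $\Phi$ is $(A+\frac12)$-Lipschitz in $x$, and it increases in $t$ at a rate between $\frac12$ and $\frac32$. The \textbf{launch cell} is the cell at scale $L^2$ indexed by the origin.

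Let $\cE$ be the event that the launch cell is good and that, for every $k$, there is no bad $k$-tree whose root satisfies $\|x\|+|t|\le L_{k+2}^3$. By Lemmas \ref{L:good} and \ref{L:trees} and \eqref{E:q},
\begin{equation}\label{E:cE}
\P(\cE^c)\le L^{-2J}+C\sum_kL_{k+2}^{3(d+1)}q_k\le L^{-2J}+CL^{3(d+1)}q\le\nu^{M+1}.
\end{equation}

\begin{prop}\label{P:ignition}
On $\cE$, consider any epidemic driven by $\sP$, started at a time $t_0\le0$, with the following properties.
\begin{enumerate}[label=(H\arabic*),nosep]
\item Every space-time point occupied by an infected foreign particle has $H\le L^2/4$.
\item No missing particle visits the region
\[
\mathcal R=\{(x,t):t\ge t_0-bL^2,\ H(x,t)\ge\psi(x,t)/4-(A+2)bL^2\}.
\]
\item Some particle of $\sP$ that is unmarked for the launch cell visits a point of $\cI$ in $B(0,L^2)\times[0,L^2]$.
\end{enumerate}
Then $\inf_\cI\Phi=-\infty$. In particular, $\tau(x)\le A\|x\|$ for infinitely many sites $x$.
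\end{prop}

\begin{proof}
Let $\phi=\inf_\cI\Phi$. We first show that $\phi\le-L^2-1$. If not, then every $(x,t)\in\cI$ with $t\le0$ satisfies $t\ge-(2A+1)\|x\|-2L^2-4$. So \eqref{E:fresh} holds for the launch cell, whose box lies in $\mathcal R$. By (H3) and Lemma \ref{L:spread}, the site $x=\lceil L^2/\|e_1\|\rceil e_1$ is visited by time $(A_0+1)L^2$. Then
\[
\phi\le(A_0+1-A)L^2+CL\le-2L^2,
\]
a contradiction.

Now suppose that $\phi$ is finite. Since $K\ge2A+1$, any $\sig$-minimizer $v$ of a point $x$ satisfies
\begin{equation}\label{E:Phi}
\phi\le\Phi(v,\tau(v))\le\Phi(x,\sig(x)).
\end{equation}
So we can choose a $K$-leading site $v$ with $\Phi(v,\tau(v))\le\phi+1\le-L^2$.

This site is $k$-stuck for every $k$. Otherwise the point $x=v+L_ke_1/\|e_1\|$ would have $\sig(x)\le\tau(v)+\bar\al L_k$, and then
\[
\Phi(x,\sig(x))\le\phi+1+\big(\tfrac32\bar\al+\tfrac12-A\big)L_k<\phi,
\]
contradicting \eqref{E:Phi}.

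Put $D=L^2+\psi(v,\tau(v))$, so that $H(v,\tau(v))\ge D$. Let $k\ge0$ be the largest integer with $L_{k+1}\le D^{3/4}$. We check the hypotheses of Corollary \ref{C:bad}. By (H1), every $x\in Z$ has $Au(x)\le\tau(v)+D/4$, so $\|v-x\|\ge3D/(4A)>s_k$. The boxes of the cells in that corollary lie within space-time distance $CD^{3/4}$ of $(v,\tau(v))$. On them we have $H\ge D/2$, $\psi\le2D$ and $t\ge t_0-bL^2$. So these cells are clean by (H1) and (H2).

Hence $(v,\tau(v))$ is the root of a bad $k$-tree. But $\|v\|+|\tau(v)|\le D^2\le L_{k+2}^3$, which contradicts $\cE$.
\end{proof}

\subsection{Starting from the origin}

\begin{prop}\label{P:start}
In the original epidemic, $\P(\{\bI_{L^2}\ne\emptyset\}\setminus\cL')\le\nu^M$.
\end{prop}

\begin{proof}
There are no missing particles, so (H2) holds. By \eqref{E:rw}, except with probability $e^{-L^{1/2}}$, condition (H1) holds and $a_0$ stays within distance $L^{4/3}$ of the origin until time $L^2$.

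Divide $[0,L^2]$ into $2J+2$ equal intervals. The particles that are unmarked for the launch cell form a Poisson process, independent of the marked ones, whose intensity on trajectories is at least half the original one. By Lemma \ref{L:hit} and a union bound, the following fails with probability at most $e^{-cL}$: the particle $a_0$, and every marked particle visiting the launch box, meets an unmarked particle in each of the intervals.

Assume all of this, together with $\cE$ and $\bI_{L^2}\neq\emptyset$. Take a chain of infected particles from $(0,0)$ to time $L^2$. As long as it uses only $a_0$ and marked particles, it stays in $B(0,L^2)$, by (G1) and (G2). So if it ever uses an unmarked particle, then (H3) holds.

Otherwise it uses at most $J+1$ particles. One of them is then infected, and in $B(0,L^2)$, throughout one of our intervals. It meets an unmarked particle during that interval, so again (H3) holds. The result follows from Proposition \ref{P:ignition} and \eqref{E:cE}.
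\end{proof}

\subsection{Restarting at a record time}

\begin{prop}\label{P:restart}
Almost surely, $\cL=\cL'$.
\end{prop}

\begin{proof}
In this proof constants may depend on $\nu$ and on the number $\delta$ below.

On $\cL$, there is a rational $\delta\in(0,1/A)$ such that, after applying a lattice symmetry, $u(x)-\delta t$ is unbounded above on $\cI$. Fix $\delta$, and let $T_j$ be the first time at which an infected particle has $u(x)-\delta t\ge j$. We will find $\eta>0$, not depending on $j$, such that
\begin{equation}\label{E:restart}
\P(\cL'\mid\sF_{T_j})\ge\eta\quad\text{on }\{T_j<\infty\}.
\end{equation}
On the event that all the $T_j$ are finite they tend to infinity, so by L\'evy's zero-one law the left side tends to the indicator of $\cL'$. Thus \eqref{E:restart} proves the proposition.

Condition on $\sF_T$, where $T=T_j<\infty$. Let $h$ be the largest value of $u$ on $\bI_T$. Every $(y,s)\in\cI$ with $s\le T$ satisfies $u(y)\le h+\delta(s-T)$. Declare the particles that are infected at time $T$ to be foreign, and condition also on their futures.

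Let the \emph{tip} be a space-time point that maximizes $H$ among the points occupied by infected foreign particles from time $T$ on. It exists because these particles make finitely many jumps before they are removed. Let $m$ be a large constant. With probability at least some $\eta(m)>0$, a particle at level $h$ makes enough steps in the direction $e_1$, within unit time and before healing, that the tip has $H\ge Ah-T+m$. Assume that this happens.

To the uninfected particles, add an independent Poisson process with intensity $\sW$ restricted to trajectories meeting $\cI\cap\{t\le T\}$. Declare the added particles to be missing. By Lemma \ref{L:stop}, the union $\sP'$ is conditionally a Poisson process with intensity $\sW$. After time $T$ the epidemic is an epidemic driven by $\sP'$.

Shift space and time so that the tip is at the origin. The starting time becomes some $t_0\le0$, and (H1) holds by the choice of the tip. Every missing particle visits a point $(y,s)$ with
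\[
s\le t_0,\qquad Au(y)\le t_0-m+A\delta(s-t_0).
\]
If it also visits $(x,t)\in\mathcal R$, then, since $t\ge t_0-bL^2$ and $A\delta\le1$,
\[
u(x)-u(y)\ge\delta|t-s|+\frac{\psi(x,t)/4+m-C}{A}.
\]
For a given site $x$ and integer $n$, the particles that do this for some $t\in[n,n+1]$ have $\sW$-measure at most $Ce^{-c(\psi(x,n)+m)}$, by \eqref{E:rw}. Summing over $(x,n)$, we see that (H2) fails with probability at most $Ce^{-cm}$, uniformly in the conditioning.

The origin belongs to $\cI$. With probability at least $1-e^{-\mu/2}$ an unmarked particle of $\sP'$ is there at time $0$, and then (H3) holds. So $\cE$ (for $\sP'$), (H2) and (H3) hold together with probability at least
\[
1-e^{-\mu/2}-\nu^{M+1}-Ce^{-cm},
\]
which is positive once $m$ is large. On this event Proposition \ref{P:ignition} applies, and in the original coordinates its conclusion implies $\cL'$. This proves \eqref{E:restart}.
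\end{proof}

\subsection{The speed of the front}\label{SS:speed}

From now on we consider only the original epidemic. Since $a_0$ visits finitely many sites before it is removed, every cell far enough from the origin is clean. Let $j(x)$ be the smallest $j\ge0$ with $e^{2^j}\ge2\|x\|$. Note that $s_{j(x)}=\|x\|^{o(1)}$ as $\|x\|\to\infty$.

\begin{prop}\label{P:speed}
Almost surely on $\cL$, the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item $\limsup_{\|x\|\to\infty}\sig(x)/\|x\|\le1+4\ep$.
\item If $\|x\|$ is large, then every $\sig$-minimizer $v$ of $x$ satisfies $\|x-v\|<L_{j(x)}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the sharp version. A $k$-stuck site $v$ is $2K$-leading, so $0\le\tau(v)\le2K\|v\|$. By \eqref{E:q} we have $\sum_ke^{(d+1)2^k}q_k<\infty$. So Corollary \ref{C:bad}, Lemma \ref{L:trees} and the Borel--Cantelli lemma show that almost surely, for all large $k$,
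\begin{equation}\label{E:nostuck}
\text{there is no $k$-stuck site $v$ with } s_k\le\|v\|\le e^{2^k}.
\end{equation}
Define $k(x)$ by $L_{k(x)+1}\le\|x\|<L_{k(x)+2}$. If $\sig_{k(x)}(x)\le K\|x\|/2$, then the minimizers of $x$ lie in $B(x,\|x\|/2)$, because $\tau\ge0$. By \eqref{E:nostuck}, every such $x$ of large norm is $k(x)$-free.

By Proposition \ref{P:restart} we can choose a site $x_0$ with $r=\|x_0\|$ as large as we like and $\tau(x_0)\le2Ar$. Fix a ray from the origin. Walk from $x_0$ along the sphere of radius $r$ to this ray, and then outwards along the ray forever. The step from $x_i$ has length at most $L_{k(x_i)}$, with equality on the ray.

The sequence $k(x_i)$ is nondecreasing, and $\sig_k$ is nonincreasing in $k$. So as long as the earlier points are free, \eqref{E:free} gives
\[
\sig_{k(x_i)}(x_i)\le2Ar+(1+4\ep)(C_*r+\|x_i\|)\le K\|x_i\|/2.
\]
Then $x_i$ is free too, and the bound holds for all $i$. Since $\sig\le\sig_k$, the function $\sig$ is Lipschitz, and $L_{k(x)}=o(\|x\|)$, we obtain (i).

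By (i), if $\|x\|$ is large then its $\sig$-minimizers lie in $B(x,\|x\|/2)$. Part (ii) now follows from \eqref{E:far} and \eqref{E:nostuck} with $k=j(x)$.
\end{proof}

\section{Local recovery behind the front}\label{S:recovery}

In this section $\nu$ is fixed and small, we use the crude version, and $\ell$ is an integer tending to infinity. Let $k_\ell$ be the largest $k$ with $L_k\le\sqrt\ell$, and let
\[
E_\ell=\tfrac14\exp(2^{k_\ell}).
\]
Since $\log L_k\sim4k\log k$, the quantity $E_\ell$ grows faster than any power of $\ell$, while $\log E_\ell=\ell^{o(1)}$.

Call a family of events \textbf{negligible} if their probabilities are at most $\exp(-\ell^c)$ for some $c>0$ and all large $\ell$. If we have at most $E_\ell^C$ negligible events for each $\ell$, then almost surely none of them occurs for large $\ell$. We use this repeatedly, without further comment, to pass to all relevant locations and times.

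\subsection{The density of unremoved particles}

\begin{lemma}\label{L:count}
Let $\Gamma\subset\Z^d$ be a cube with $V$ sites, let $I$ be an interval of integers, and let $K'\ge1$. The number of sets $\{(y_i,t_i):1\le i\le m\}\subset\Gamma\times I$ with distinct $y_i$ and $|t_i-t_j|\le K'\|y_i-y_j\|_1$ is at most $|I|(CV/m)^{2m}$, where $C$ depends only on $K'$.
\end{lemma}

\begin{proof}
There are at most $(eV/m)^m$ choices for the set of sites. Order them along a Hamiltonian path of $\Gamma$, and let $g_1,\dots,g_{m-1}$ be the gaps between them along the path. These sum to at most $V-1$. So by the inequality of arithmetic and geometric means, the number of choices for the times is at most $|I|\prod_i(3K'g_i)\le|I|(3K'V/m)^m$.
\end{proof}

\begin{prop}\label{P:density}
Almost surely on $\cL$, the following holds for all large $\ell$. Let $\Gamma$ be a lattice cube with side $\ell$ and centre $z$, and let $n$ be an integer, such that
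\[
\|z\|,\,n\le E_\ell,\qquad \ell^{6/5}\le n-\sig(z)\le\ell^{9/5}.
\]
Then at time $n$ the cube $\Gamma$ contains at most $\nu^{M+2}\ell^d$ unremoved particles of $\sP$.
\end{prop}

\begin{proof}
Call a site $y$ \emph{regular} if it has a $\sig$-minimizer $v$ such that $\|y-v\|\le L$, $\|v\|>2L$, and the cell containing $(v,\tau(v))$ is clean and good. Let $\Gamma'$ be the set of sites within distance $\ell$ of $\Gamma$. Let $\Gamma^+$ be a concentric cube of side $C\ell$ that contains all sites within distance $2\ell$ of $\Gamma$.

\emph{Step 1: unremoved particles cross the front at irregular sites.} Outside a negligible event, every particle that is in $\Gamma$ at time $n$ stays in $\Gamma'$ during $[n-2\ell^{9/5},n]$ and has a healing time in $(n-\ell,n]$.

For such a particle $a$, the quantity $s-\sig(a(s))$ is negative at $s=n-2\ell^{9/5}$ and positive at $s=n-2\ell$. Let $s_a$ be the first time in this interval at which it is nonnegative, and let $y=a(s_a)$. Then
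\begin{equation}\label{E:cross}
\sig(y)\le s_a\le\sig(y)+K\ka.
\end{equation}
Suppose that $y$ is regular, with minimizer $v$ and cell $\om$. Then $\tau(v)\le s_a\le\tau(v)+K(L+\ka)$, so $a$ visits $B(z_\om,(\ka+1)L)$ during the window of $\om$. By Lemma \ref{L:leaf}, it has been infected by time $s_a+(A_0+1)L\le n-\ell$. It is therefore removed by time $n$.

\emph{Step 2: there are few irregular sites.} Apart from a finite random set of sites near the origin, Proposition \ref{P:speed}(ii) shows that every $y\in\Gamma'$ is at distance less than $L_{j(y)}\le L_{k_\ell}$ from its minimizer $v$, and that all cells within distance $s_{j(y)}$ of $v$ are clean.

Suppose that such a site $y$ is irregular. Either $\|y-v\|\le L$ and the cell containing $(v,\tau(v))$ is bad, or $L_k\le\|y-v\|<L_{k+1}$ for some $k<k_\ell$. In the second case we apply \eqref{E:far} and Corollary \ref{C:bad}. In both cases, for some $k<k_\ell$, the site $y$ is within distance $L_{k+1}$ of the root of a bad $k$-tree. This root lies in $\Gamma^+\times[0,n]$. All vertices of all these trees come from $2K$-leading sites, so their union is space-like.

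For each $k$, choose a maximal family of these roots with mutual distances at least $s_k$. Their $k$-cubes have distinct spatial indices, which lie in a cube with $V_k\le(C\ell/L_k)^d$ sites. Set $m_k=\lceil q_k^{1/4}V_k+\sqrt\ell\,\rceil$. By Lemmas \ref{L:trees} and \ref{L:count}, the probability that there is such a family with $m_k$ members is at most
\[
(n+1)(CV_k/m_k)^{2m_k}q_k^{m_k}\le(n+1)\big(C^2q_k^{1/2}\big)^{m_k}\le(n+1)2^{-\sqrt\ell},
\]
which is negligible. Every irregular site outside our finite set is within distance $2L_{k+1}$ of the family for some $k$. So the number of irregular sites in $\Gamma'$ is at most
\[
C\sum_{k<k_\ell}m_kL_{k+1}^d+o(\ell^d)\le C\ell^d\sum_kq_k^{1/4}\big(\lambda(k+1)^4\big)^d+o(\ell^d)\le\theta\ell^d,
\]
where $\theta=q^{1/5}$.

\emph{Step 3: few particles cross at these sites.} Enlarge the set of irregular sites in $\Gamma'$ to a set of exactly $m=\lfloor\theta\ell^d\rfloor$ sites of $\Gamma^+$. By Step 1 and \eqref{E:cross}, every unremoved particle in $\Gamma$ visits one of these sites $y$ during $[t_y,t_y+K\ka+1]$, where $t_y=\lfloor\sig(y)\rfloor$.

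By Lemma \ref{L:count}, there are at most $(n+1)(C/\theta)^{2m}$ possibilities for the set of pairs $(y,t_y)$. For each fixed possibility, the number of visiting particles is Poisson with mean at most $Cm$. As $\theta$ is small, this number exceeds $\sqrt\theta\,\ell^d$ with probability at most $\exp(-\sqrt\theta\,\ell^d)$, and $(C/\theta)^{2m}\le\exp(\sqrt\theta\,\ell^d/2)$. So the union of these events is negligible. Finally, $\sqrt\theta\le\nu^{M+2}$ by \eqref{E:q}.
\end{proof}

\subsection{Extinction at low density}

\begin{prop}\label{P:extinction}
Almost surely on $\cL$, for all large $\ell$, there is no $(x,t)\in\cI$ with
\[
\|x\|,\,t\le E_\ell/2,\qquad \ell^{5/2}\le t-\sig(x)<(\ell+1)^{5/2}.
\]
\end{prop}

\begin{proof}
Put $r=\ell^{5/3}$. We first bound the probability of an event attached to a fixed site $x$ and fixed integers $n,n'$ with $\ell^{5/2}/2\le n'-n\le2\ell^{5/2}$.

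Tile $\Z^d$ by cubes of side $\ell$. Let $\sN$ be the set of particles of $\sP$ that are unremoved and in $B(x,r/2)$ at time $n$. Condition on all trajectories and healing times up to time $n$, and suppose that each cube contains at most $\nu^{M+2}\ell^d$ particles of $\sN$. By \eqref{E:rw}, for all $s\ge n+\ell^2$ and all sites $y$,
\begin{equation}\label{E:mixed}
\sum_{a\in\sN}\P(a(s)=y)\le C\nu^{M+2}\le\nu/4.
\end{equation}

Define a \emph{live chain} to consist of distinct particles $a_1,\dots,a_m\in\sN$ and times $n'-\ell=u_0<u_1<\dots<u_{m-1}\le u_m=n'$ with the following two properties. The particle $a_i$ has no healing time in $(u_{i-1},u_i)$. For $i<m$, at time $u_i$ one of $a_i,a_{i+1}$ jumps onto the site of the other.

The conditions on healing times have probability $e^{-\nu\ell}$, independently of the trajectories. Each new particle is independent of the previous ones. By \eqref{E:mixed}, new particles jump onto the site of $a_i$ at expected rate at most $\nu/4$. Also, $a_i$ jumps at rate $1$, onto a site that holds on average at most $\nu/4$ new particles. So the expected number of live chains is at most
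\[
|\sN|e^{-\nu\ell}\sum_{m\ge1}\frac{(\nu\ell/2)^{m-1}}{(m-1)!}\le Cr^de^{-\nu\ell/2}.
\]
Thus the event that the density bound holds and a live chain exists is negligible.

Now let $(x,t)\in\cI$ be as in the statement. Take $n=\lceil\sig(x)+2Kr\rceil$ and $n'=\lfloor t\rfloor$. The centre $z$ of any cube meeting $B(x,r/2)$ satisfies $Kr\le n-\sig(z)\le3Kr+1$. So Proposition \ref{P:density} supplies the density bound.

Trace the infection at $(x,t)$ back to time $n'-\ell$. At each infection, pass to the particle that was already infected and caused it. For large $\ell$ the particle $a_0$ has been removed before time $n'-\ell$, so this chain uses only particles of $\sP$. Outside a negligible event, it stays in $B(x,C\ell)$, by Lemma \ref{L:speed}. Outside another negligible event, every particle that visits $B(x,C\ell)$ during $[n,n'+1]$ is in $B(x,r/2)$ at time $n$, by \eqref{E:rw}.

The particles of the chain are infected at some time after $n$, so they are unremoved at time $n$. Hence they belong to $\sN$, and the part of the chain in $[n'-\ell,n']$ is a live chain. Almost surely this does not happen for large $\ell$.
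\end{proof}

\section{The proofs of Theorems \ref{T:shape} and \ref{T:front}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:front}]
Part 1 follows from Proposition \ref{P:start}, since $\cS\subset\{\bI_{L^2}\neq\emptyset\}$ and $\cL'\subset\cL$.

For part 2, let $x\in\bI_t$ with $t$ large. Then $\sig(x)\le\tau(x)\le t$, and $\|x\|\le2t$ by Theorem \ref{T:KS}(iii). Let $\ell=\lfloor(t-\sig(x))^{2/5}\rfloor$. By Proposition \ref{P:extinction}, either $\ell$ is less than a random constant or $E_\ell<4t$. In the second case $k_\ell\le C\log\log t$. Since $\sqrt\ell<L_{k_\ell+1}$, we get
\[
\log\ell\le C\log\log t\,\log\log\log t,
\]
as required.

For part 3, almost surely for large $n$, every particle starting in $B(0,n)$ is in $B(0,1.1n)$ at time $3n$. Cover this ball by $C(n/\ell)^d$ cubes of side $\ell=\lfloor n^{2/3}\rfloor$ that meet it. By Proposition \ref{P:speed}(i), their centres $z$ satisfy $n\le3n-\sig(z)\le3n$. So by Proposition \ref{P:density} they contain at most $C\nu^{M+2}n^d$ unremoved particles at time $3n$. A particle that is never infected is never removed, and at least $cn^d$ particles start in $B(0,n)$. This proves part 3.
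\end{proof}

\begin{proof}[Proof of Theorem \ref{T:shape}]
The particle $a_0$ heals before time $L^2$ with probability at most $\nu L^2$. By Proposition \ref{P:start}, $\P(\cL^c)\le\nu L^2+\nu^M$, which tends to $0$.

Now work on $\cL$, with $t$ large. By Theorem \ref{T:KS}(iii), every site visited by time $t$ has norm at most $(1+\ep)t$. By Theorem \ref{T:front}, every $x\in\bI_t$ has $\sig(x)\ge t-o(t)$, and so $\|x\|\ge(1-5\ep)t$ by Proposition \ref{P:speed}(i). Thus every point of $\bI_t/t$ is within distance $5\ep$ of $\partial\bB$.

Conversely, let $\xi\in\partial\bB$ and $x=(1+2\ep)t\xi$, and let $v$ be a $\sig$-minimizer of $x$. By Proposition \ref{P:speed}, uniformly in $\xi$,
\[
\|x-v\|=o(t),\qquad \tau(v)\le\sig(x)\le(1+7\ep)t.
\]
Also $\tau(v)>t$, because $\|v\|>(1+\ep)t$. Trace the infection at $(v,\tau(v))$ back to time $t$. This gives a chain in $\sP$ of duration at most $7\ep t$. By Lemma \ref{L:speed} and the Borel--Cantelli lemma, for large $t$ it starts within distance $43C_0\ep t$ of $v$. Hence $\xi$ is within distance $(43C_0+3)\ep$ of $\bI_t/t$. The constant $C_0$ does not depend on $\ep$, and $\ep$ was arbitrary. This completes the proof.
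\end{proof}

\end{document}
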